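\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Plain Momentum Methods for Difference of Max-Structured\\
Weakly Convex Functions and ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

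\begin{document}
\maketitle

\begin{abstract}
We consider minimizing $F=\Phi-\Psi$, where $\Phi$ and $\Psi$ are non-smooth and
weakly convex, and may be value functions of strongly concave maximization
problems. On bounded sets, this class contains the training losses of ReLU
networks. Known dimension-free polynomial rates require separate access to
$\Phi$ and $\Psi$, randomly perturbed queries, or a line search with a
directional oracle. We prove that none of these is needed. Stochastic gradient
descent with heavy-ball momentum, run without modification, finds a
$(\delta,\epsilon)$-Goldstein stationary point in
$\cO(\delta^{-1}\epsilon^{-3})$ steps, which is the optimal rate. The
decomposition of $F$ appears only in the proof. With exact subgradients the
method is deterministic, and it improves the previous deterministic bound
$\cO(\delta^{-1}\epsilon^{-4})$ for differences of convex functions. One dual
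ascent step per iteration extends the result to max-structured components.
Adam, with bias correction and no clipping, needs
$\cO(\delta^{-1}\epsilon^{-4})$ steps. The analysis also covers the gradients
returned by backpropagation. It rests on a discrete chain rule whose
first-order error is bounded by the total turning of the path, a quantity that
momentum keeps small.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{prob:dmax}
\min_{x\in\R^d}\Big\{F(x):=\max_{y\in\Y}\phi(x,y)-\max_{z\in\Z}\psi(x,z)\Big\},
\end{equation}
in which $\phi$ and $\psi$ are weakly convex in $x$, strongly concave in the
other variable, and available through stochastic subgradients. Hu, Qi, Lu and
Yang~\cite{hu} introduced it under the name DMax. Without the dual variables it
becomes the difference-of-weakly-convex (DWC) problem
\begin{equation}\label{prob:dwc}
\min_{x}\{F(x):=\Phi(x)-\Psi(x)\}.
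\end{equation}
Their single-loop method SMAG tracks the proximal points of both components and
finds a nearly $\epsilon$-critical point in $\cO(\epsilon^{-4})$ steps.

Both this algorithm and its guarantee are tied to a decomposition of $F$. The
algorithm queries $\Phi$ and $\Psi$ at different points. A ReLU network has such
a decomposition, but backpropagation does not expose it. The guarantee can hold
at a point near which $F$ is linear with nonzero slope
(Section~\ref{sec:prelim}). Meanwhile, the single-loop methods in common use are
momentum SGD~\cite{polyak} and Adam~\cite{adam}, which see only $F$. It is noted
in~\cite{hu} that their SGD baseline comes with no guarantee for
\eqref{prob:dwc}. We ask whether the standard momentum methods already solve
these problems, at a polynomial rate and in a sense that does not depend on the
decomposition.

There are three obstacles. 1) At a kink, the error of the linear model of $F$ is
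as large as the predicted decrease, however short the step. 2) The Moreau
envelope of $F$, which removes this difficulty for weakly convex objectives, is
not smooth for their differences. 3) No deterministic method has a
dimension-free guarantee for all Lipschitz functions~\cite{jordan,tian,ding}.
For this reason, the optimal methods of \cite{cmo,zc} evaluate the gradient at a
random point along each step.

Our approach is to bound the sum of the linearization errors and not the
individual errors. The error of a step $w_t=x_{t+1}-x_t$ is governed by
$\ip{q_{t+1}-q_t}{w_t}$, where $q_t\in\partial\Psi(x_t)$. Summation by parts
moves the difference from $q_t$, which can jump, to $w_t$, which the algorithm
controls. The total error is then at most a constant times
$\sum_t\|w_t-w_{t-1}\|$. With momentum parameter $\beta$, consecutive steps
differ by a term of order $1-\beta$. The kinks therefore cost no more, in order,
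than the gradient noise.

\medskip\noindent\textbf{Contributions.}
\begin{itemize}[leftmargin=*]
\item Unmodified heavy-ball SGD finds a $(\delta,\epsilon)$-stationary point of
\eqref{prob:dwc} at the optimal rate $\cO(\delta^{-1}\epsilon^{-3})$
(Theorem~\ref{thm:dwc}). Its descent-ascent version solves \eqref{prob:dmax} in
$\cO(\delta^{-1}\epsilon^{-3}+\epsilon^{-4})$ steps (Theorem~\ref{thm:dmax}).
\item With exact subgradients, the same rate holds deterministically
(Corollary~\ref{cor:det}). This improves the bound of Kong and
Lewis~\cite{kong} by a factor $1/\epsilon$, with a weaker oracle. Our bound is
linear in the Lipschitz constant of $\Psi$, and no deterministic method can have
a smaller order of dependence on it (Theorem~\ref{thm:lower}).
\item Unmodified Adam needs $\cO(\delta^{-1}\epsilon^{-4})$ steps
(Theorem~\ref{thm:adam}).
\item The results for heavy-ball SGD and Adam apply to deep networks trained by
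backpropagation, as long as the weights stay bounded
(Proposition~\ref{prop:net}).
\end{itemize}
We know of no earlier dimension-free polynomial rate for unmodified momentum SGD
on non-smooth DWC problems, or of a polynomial rate for unmodified Adam on
general ReLU networks.

\section{Related Work}

\begin{table}[t]
\centering\small
\caption{Guarantees for non-smooth non-convex minimization. WC means weakly
convex and DC means a difference of convex functions. The third column lists what
is needed beyond a subgradient of $F$ at the current iterate.}
\label{tab}
\smallskip
\begin{tabular}{lllll}
\toprule
Method & Class & Extra requirement & Criterion & Complexity\\
\midrule
SMAG~\cite{hu} & DWC & separate oracles for $\Phi,\Psi$ & critical & $\epsilon^{-4}$\\
Cutkosky et al.~\cite{cmo} & Lipschitz & random query points & Goldstein & $\delta^{-1}\epsilon^{-3}$\\
Heavy ball~\cite{mai} & WC & none & near-stationary & $\epsilon^{-4}$\\
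Ji--Yuan~\cite{ji} & WC & clipping or restarts & Goldstein & $\delta^{-1}\epsilon^{-3}$\\
Kong--Lewis~\cite{kong} & DC & values, directional oracle & Goldstein & $\delta^{-1}\epsilon^{-4}$\\
\midrule
Heavy ball (here) & DWC & none & Goldstein & $\delta^{-1}\epsilon^{-3}$\\
Adam (here) & DWC & none & Goldstein & $\delta^{-1}\epsilon^{-4}$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Stochastic DC Optimization.}
The first non-asymptotic bounds assumed some smoothness of one
component~\cite{nitanda,xu}. Yao et al.~\cite{yao} allowed two non-smooth
components in a structured problem, and Hu et al.~\cite{hu} treated the general
case with a single loop. Chayti and Jaggi~\cite{chayti} use momentum to estimate
the gradient of a smooth concave part. All these methods access the two
components separately and aim at critical points. Table~\ref{tab} compares the
bounds most relevant here.

\medskip\noindent\textbf{Momentum in Non-smooth Optimization.}
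For objectives such as ReLU networks, SGD and Adam-type methods are known to
converge asymptotically~\cite{ddkl,bolte,xiao}. Rates for momentum and adaptive
methods are known under weak convexity~\cite{mai,alacaoglu}. Zhang et
al.~\cite{zhang} obtained the first finite-time bounds for Goldstein
stationarity of Lipschitz functions. Cutkosky et al.~\cite{cmo} reached the
optimal stochastic rate by a reduction to online learning, and
Kornowski~\cite{kornowski} showed that exact gradients do not improve it in
general. The reduction yields randomly scaled variants of momentum
SGD~\cite{zc} and of clipped Adam~\cite{ac}.

The closest result to ours is due to Ji and Yuan~\cite{ji}, who remove the
randomization when $F$ is weakly convex. In that case the subgradient at the end
of a step bounds the change of $F$ up to second order. This fails as soon as $F$
has a concave kink. We use their observation for $\Phi$, and our inequalities for
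the momentum variable are forms of the regret bounds in \cite{cmo,zc,ac}. The new
ingredient is the treatment of $\Psi$.

\medskip\noindent\textbf{Deterministic Methods.}
Dimension-free deterministic guarantees are impossible for Lipschitz
functions~\cite{jordan,tian}, and the dependence on the dimension is
exponential~\cite{ding}. Kong and Lewis~\cite{kong} gave a deterministic
bisection method with complexity $\cO(\delta^{-1}\epsilon^{-4})$ for DC
functions. It needs function values and subgradients that reproduce directional
derivatives. Their bound involves a nonconvexity modulus measured along lines,
which can be smaller than our constant $C$.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notations.}
The norm $\|\cdot\|$ is Euclidean, and $P_{\Y}$ is the projection onto $\Y$. We
write $\partial f$ for the Clarke subdifferential~\cite{clarke}. It satisfies
$\partial(-f)=-\partial f$ and
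$\partial(f_1+f_2)\subseteq\partial f_1+\partial f_2$. A function $f$ on an open
convex set is $\rho$-weakly convex if $f+\frac\rho2\|\cdot\|^2$ is convex. In
that case
\begin{equation}\label{eq:wc}
f(x')\ge f(x)+\ip{p}{x'-x}-\tfrac{\rho}{2}\|x'-x\|^2
\qquad\text{for all }p\in\partial f(x).
\end{equation}
For \eqref{prob:dmax}, we denote the two maxima by $\Phi(x)$ and $\Psi(x)$, and
the maximizers by $y^*(x)$ and $z^*(x)$. A tilde marks an unbiased estimator, and
$\E_t$ is the expectation given everything before the samples of iteration $t$.
We read $1/0$ as $+\infty$.

The criterion used in \cite{hu} is the following.

\begin{definition}[\cite{yao}]
A random point $x$ is \emph{nearly $\epsilon$-critical} if there are $x'$, $x''$
and $v\in\partial\Phi(x')-\partial\Psi(x'')$ for which $\E\|v\|$, $\E\|x'-x\|$
and $\E\|x''-x\|$ are all at most $\epsilon$.
\end{definition}

This notion depends on the decomposition. Take
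$\Phi(x)=|x|+\frac12\max\{x,-1\}$ and $\Psi(x)=|x|$. The origin is exactly
critical, and both Moreau envelopes have zero gradient there. Yet $F'=\frac12$ on
$(-1,\infty)$. We therefore work with Goldstein's
notion~\cite{goldstein,zhang}, stated for a general gradient oracle.

\begin{definition}\label{def:gold}
For a set-valued map $\D$, let
$\D_r(x)=\conv\bigcup_{\|x'-x\|\le r}\D(x')$. A point $x$ is
\emph{$(\delta,\epsilon)$-stationary for $\D$} if
$\dist(0,\D_\delta(x))\le\epsilon$. A random point $x$ is
$(\delta,\epsilon)$-stationary \emph{in expectation} if there are nonnegative
random variables $R,W$ with
\[
\dist(0,\D_R(x))\le W,\qquad \E R\le\delta,\qquad \E W\le\epsilon .
\]
\end{definition}

By Markov's inequality, such a random point is
$(2\delta/p,2\epsilon/p)$-stationary with probability at least $1-p$. The choice
$\D=\partial F$ gives Goldstein stationarity, which depends on $F$ alone. Our
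results allow any $\D\subseteq\partial\Phi-\partial\Psi$. This includes
$\partial F$ and, by Proposition~\ref{prop:net}, the output of backpropagation.
All these maps equal $\nabla F$ almost everywhere. Each of them also certifies
criticality, by the argument of Br{\o}ndsted and Rockafellar~\cite{br}.

\begin{proposition}\label{prop:crit}
Let $\Phi,\Psi$ be $\rho$-weakly convex and $M$-Lipschitz on $\R^d$, and let
$\D\subseteq\partial\Phi-\partial\Psi$. If $x$ is $(\delta,\epsilon)$-stationary
for $\D$ in expectation, then it is nearly $\epsilon'$-critical with
$\epsilon'=\epsilon+4(1+\rho)(\sqrt{2M\delta}+\sqrt\rho\,\delta)$.
\end{proposition}

For $\D=\partial F$, the conclusion holds for all such decompositions at once.

\section{Algorithms and Convergence}

Algorithm~\ref{alg:gda} is stochastic gradient descent ascent with momentum on
the primal variable. It keeps one copy of $x$ and forms no Moreau envelope. We
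write the momentum parameter as $\beta=1-1/K$ for an integer $K\ge2$, and we
always take $T\ge2K$.

\begin{algorithm}[t]
\caption{Momentum Gradient Descent Ascent for DMax Optimization}\label{alg:gda}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $x_1$, $y_1\in\Y$, $z_1\in\Z$, step sizes $\alpha,\eta$,
and $\beta=1-1/K$. Set $m_0=0$.
\FOR{$t=1,\dots,T$}
\STATE $g_t=\tilde\partial_x\phi(x_t,y_t)-\tilde\partial_x\psi(x_t,z_t)$
\STATE $m_t=\beta m_{t-1}+(1-\beta)g_t$, \quad $x_{t+1}=x_t-\alpha m_t$
\STATE $y_{t+1}=P_\Y(y_t+\eta\tilde\nabla_y\phi(x_t,y_t))$, \quad
$z_{t+1}=P_\Z(z_t+\eta\tilde\nabla_z\psi(x_t,z_t))$
\ENDFOR
\STATE \textbf{return} $x_{\tau+1}$, with $\tau$ drawn uniformly from
$\{0,\dots,T-K-1\}$
\end{algorithmic}
\end{algorithm}

\medskip\noindent\textbf{DWC Optimization.}
Without dual variables, we are left with the heavy-ball method
\begin{equation}\label{eq:hb}
m_t=\beta m_{t-1}+(1-\beta)g_t,\qquad x_{t+1}=x_t-\alpha m_t,\qquad m_0=0,
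\end{equation}
where $g_t$ is a stochastic subgradient of $F$ at $x_t$.

\medskip\noindent\textbf{Adam.}
Adam~\cite{adam} uses the same $m_t$ and a second average
$v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2$ with $v_0=0$. Its update, taken
coordinatewise with a constant $\nu>0$, is
\begin{equation}\label{eq:adam}
x_{t+1}=x_t-\alpha\,\frac{\hat m_t}{\sqrt{\hat v_t}+\nu},\qquad
\hat m_t=\frac{m_t}{1-\beta^t},\qquad \hat v_t=\frac{v_t}{1-\beta_2^t}.
\end{equation}
For both \eqref{eq:hb} and \eqref{eq:adam}, the output is $x_{\tau+1}$ as in
Algorithm~\ref{alg:gda}.

\subsection{Convergence Analysis}

We begin with problem \eqref{prob:dwc}. All proofs are in the appendix.

\begin{assumption}\label{ass:dwc}
The iterates lie in an open convex set $\X\subseteq\R^d$, and the following hold.
\begin{enumerate}[leftmargin=*,label=(\roman*),nosep]
\item On $\X$, both $\Phi$ and $\Psi$ are $\rho$-weakly convex, $\Psi$ is
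$C$-Lipschitz, and $\D\subseteq\partial\Phi-\partial\Psi$.
\item $F(x_1)-\inf_\X F\le\Delta$ and $\E\|g_t\|^2\le G^2$.
\item $\E_tg_t\in\D(x_t)$.
\end{enumerate}
\end{assumption}

The decomposition only has to exist. The next lemma is the one place where it is
used. It is a discrete counterpart of the classical fact that DC functions behave
well along curves whose velocity has bounded variation (see \cite{vz}).

\begin{lemma}[Discrete chain rule]\label{lem:chain}
Let $\Phi,\Psi$ be $\rho$-weakly convex on $\X$ and $x_1,\dots,x_T\in\X$. Put
$w_0=0$ and $w_t=x_{t+1}-x_t$. For any $p_t\in\partial\Phi(x_t)$ and
$q_t\in\partial\Psi(x_t)$,
\[
F(x_T)-F(x_1)\le\sum_{t=1}^{T}\ip{p_t-q_t}{w_{t-1}}
+\sum_{t=1}^{T-1}\ip{q_T-q_t}{w_t-w_{t-1}}+\rho\sum_{t=1}^{T-1}\|w_t\|^2 .
\]
\end{lemma}

The middle sum is at most $2C\sum_t\|w_t-w_{t-1}\|$, no matter how many kinks the
path crosses. To cover \eqref{prob:dmax} as well, the next two lemmas allow a
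biased oracle. We say that $g_t$ has \emph{bias $\zeta_t$} if
$\|\E_tg_t-\bar g_t\|\le\zeta_t$ for some $\bar g_t\in\D(x_t)$. Set
\[
S=\sum_{t=1}^{T-1}\E\|m_t\|^2,\qquad B=\sum_{t=1}^{T}\E\zeta_t^2 .
\]
Under Assumption~\ref{ass:dwc}(iii) we have $B=0$. The first lemma shows that the
momentum is small on average.

\begin{lemma}\label{lem:energy}
Suppose that Assumption~\ref{ass:dwc}(i)--(ii) holds, $g_t$ has bias $\zeta_t$,
and $\rho\alpha\le1/4$. Then the iteration \eqref{eq:hb} satisfies
\[
S\le\frac{2\Delta}{\alpha}+\frac{4TG(G+2C)}{K}+2B .
\]
\end{lemma}

The second turns small momentum into stationarity. Over $K$ consecutive steps,
both the average gradient and the distance traveled are controlled by
\begin{equation}\label{eq:Q}
Q_\tau=\|m_\tau\|+\|m_{\tau+K}\|+\frac1K\sum_{t=\tau}^{\tau+K-1}\|m_t\| .
\end{equation}

\begin{lemma}\label{lem:window}
Suppose that $\E\|g_t\|^2\le G^2$ and $g_t$ has bias $\zeta_t$. Then the output
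of \eqref{eq:hb} is $(\delta,\epsilon)$-stationary for $\D$ in expectation, with
\[
\delta=\alpha K\sqrt{2S/T},\qquad
\epsilon=3\sqrt{2S/T}+G/\sqrt K+\sqrt{2B/T}.
\]
\end{lemma}

Together, these lemmas give the main result.

\begin{theorem}\label{thm:dwc}
Suppose that Assumption~\ref{ass:dwc} holds, $\delta>0$ and $0<\epsilon\le G$.
Choose
\[
K=\Big\lceil\frac{256\,G(G+2C)}{\epsilon^2}\Big\rceil,\qquad
\alpha=\min\Big\{\frac{\delta}{K\epsilon},\frac1{4\rho}\Big\},\qquad
T=\max\Big\{2K,\Big\lceil\frac{128\Delta}{\alpha\epsilon^2}\Big\rceil\Big\}.
\]
Then the output of the heavy-ball method \eqref{eq:hb} is
$(\delta,\epsilon)$-stationary for $\D$ in expectation, and
\[
T=\cO\Big(\frac{\Delta\,G(G+C)}{\delta\epsilon^{3}}
+\frac{\rho\Delta+G(G+C)}{\epsilon^2}\Big).
\]
\end{theorem}

For $C=\cO(G)$, the leading term matches the stochastic lower bound
$\Omega(\Delta G^2\delta^{-1}\epsilon^{-3})$ of \cite{cmo}, which is derived from
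\cite{arjevani} and holds when $G^2\gtrsim\Delta\epsilon/\delta$. The hard
functions there are $\cO(\epsilon/\delta)$-smooth, so they satisfy
Assumption~\ref{ass:dwc} with $\Psi=0$ and $\rho=\cO(\epsilon/\delta)$.

The rate can also be reached without knowing the constants. Take
$\alpha=1-\beta=1/\lceil\sqrt T\rceil$ and $T\ge\max\{6,16\rho^2\}$.
Lemmas~\ref{lem:energy} and~\ref{lem:window} then give
$\delta,\epsilon=\cO(\sqrt{\Delta+G(G+C)}\;T^{-1/4})$.

When the oracle is exact, no randomness is needed at all.

\begin{corollary}\label{cor:det}
In Theorem~\ref{thm:dwc}, let $g_t$ be an arbitrary Clarke subgradient of $F$ at
$x_t$ with $\|g_t\|\le G$. Choose $\tau\in\{0,\dots,T-K-1\}$ to minimize
$Q_\tau$. Then $x_{\tau+1}$ is a $(\delta,\epsilon)$-Goldstein stationary point
of $F$.
\end{corollary}

We turn to problem \eqref{prob:dmax}, under essentially the conditions of
\cite{hu}.

\begin{assumption}\label{ass:dmax}
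The sets $\Y,\Z$ are convex and compact with diameter at most $D$, and the
following hold.
\begin{enumerate}[leftmargin=*,label=(\roman*),nosep]
\item $\phi(\cdot,y)$ and $\psi(\cdot,z)$ are $\rho$-weakly convex and
$M$-Lipschitz on $\R^d$.
\item $\phi(x,\cdot)$ and $\psi(x,\cdot)$ are differentiable and $\mu$-strongly
concave, and $\nabla_y\phi(\cdot,y)$ and $\nabla_z\psi(\cdot,z)$ are
$L$-Lipschitz. We write $\kappa=L/\mu$.
\item The four estimators in Algorithm~\ref{alg:gda} are conditionally unbiased
and have second moments at most $M^2$.
\item $F(x_1)-\inf F\le\Delta$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:dmax}
Suppose that Assumption~\ref{ass:dmax} holds, $\delta>0$ and $0<\epsilon\le M$.
With $c=1/3600$, choose
\begin{gather*}
K=\Big\lceil\frac{M^2}{c\epsilon^2}\Big\rceil,\qquad
\eta=\min\Big\{\frac1{2\mu},\frac{c\epsilon^2}{\kappa LM^2}\Big\},\qquad
\alpha=\min\Big\{\frac\delta{K\epsilon},\frac1{4\rho},\frac{\eta}{6\kappa^2}\Big\},\\
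T\ge\max\Big\{2K,\ \frac{\Delta}{c\alpha\epsilon^2},\
\frac{\kappa LD^2}{c\eta\epsilon^2}\Big\}.
\end{gather*}
Then the output of Algorithm~\ref{alg:gda} is $(\delta,\epsilon)$-stationary in
expectation for $\partial\Phi-\partial\Psi$. If each $\E_tg_t$ is a Clarke
subgradient of $\phi(\cdot,y_t)-\psi(\cdot,z_t)$ at $x_t$, the same holds for
$\partial F$. In particular, $T=\cO(\delta^{-1}\epsilon^{-3}+\epsilon^{-4})$
iterations suffice.
\end{theorem}

For $\delta=\epsilon$, this is the rate of SMAG, now for Goldstein stationarity.
Through Proposition~\ref{prop:crit}, with $\delta$ of order $\epsilon^2$, it also
yields a nearly $\epsilon$-critical point in $\cO(\epsilon^{-5})$ iterations. For
that criterion alone, the bound of \cite{hu} remains better.

\subsection{Adam}

Adam's scaling can change abruptly, so it is less clear that its path turns
slowly. We show that it does so on average, in every coordinate. Accordingly, in
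this subsection the radius in Definition~\ref{def:gold} is measured in
$\ell_\infty$ and the distance to zero in $\ell_1$.

\begin{theorem}\label{thm:adam}
Suppose that Assumption~\ref{ass:dwc} holds, that $|g_{t,i}|\le G_i$ almost
surely, and that $|q_i|\le C_i$ for all subgradients $q$ of $\Psi$ on $\X$. Put
$\bar G=\sum_i(G_i+\nu)$ and $\bar C=\sum_iC_i$. Given $\delta>0$,
$0<\epsilon\le\bar G$ and any $\omega\ge1$, choose
\begin{gather*}
K=\Big\lceil\frac{1536\,\bar G(\bar G+2\bar C)}{\epsilon^2}\Big\rceil,\qquad
1-\beta_2=\frac1{\omega K},\qquad
\alpha=\min\Big\{\frac{\delta}{\sqrt\omega K},
\frac{\epsilon^2}{192\rho d\omega\bar G}\Big\},\\
T\ge\max\Big\{\frac{192\bar G\Delta}{\alpha\epsilon^2},\ \omega K\Lambda\Big\},
\quad\text{where }
\Lambda=\max\Big\{2,\ 1+\log T,\ \log\Big(1+\frac{\omega K\bar G^2}{\nu^2}\Big)\Big\}.
\end{gather*}
Then the output of \eqref{eq:adam} is $(\delta,\epsilon)$-stationary for $\D$ in
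expectation. When $\rho=0$, it suffices to take
\[
T=\cO\Big(\frac{\sqrt\omega\,\Delta\,\bar G^2(\bar G+\bar C)}{\delta\epsilon^4}\Big)
+\tilde\cO\Big(\frac{\omega\,\bar G(\bar G+\bar C)}{\epsilon^2}\Big).
\]
\end{theorem}

Here $\tilde\cO$ hides logarithmic factors. The constant $\nu$ may be very small,
since $1/\nu$ appears only inside a logarithm.

\subsection{A Lower Bound}

Randomized methods for Lipschitz functions do not depend on $C$. Deterministic
ones must, and linearly. The proof is a quantitative version of the
resisting-oracle argument of \cite{jordan,tian}.

\begin{theorem}\label{thm:lower}
Let $G\ge5\epsilon$, $\Delta\ge5\epsilon\delta$ and $N\le C/(5\epsilon)$.
Consider a deterministic algorithm that queries the value and gradient of $F$ at
$N$ points of $\R^{N+2}$, starting at the origin. There is a $G$-Lipschitz
$F=\Phi-\Psi$, differentiable at these points, such that $\Phi,\Psi$ are convex,
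$\Psi$ is $C$-Lipschitz, $F(0)-\inf F\le\Delta$, and no queried point is
$(\delta,\epsilon)$-Goldstein stationary.
\end{theorem}

\section{Applications}

We verify Assumption~\ref{ass:dwc} in two settings.

\subsection{Deep Networks Trained by Backpropagation}

Let the loss $f(x;\xi)$ at weights $x$ and sample $\xi$ be computed from
$(x,\xi)$ by finitely many layers, each of one of two kinds.
\begin{itemize}[leftmargin=*,nosep]
\item A \emph{smooth layer} is a map between Euclidean spaces with a locally
Lipschitz Jacobian. Examples are matrix products, softmax, normalization with a
positive offset, and the logistic loss.
\item A \emph{convex layer} has finite convex coordinate functions. Examples are
ReLU, max-pooling and the hinge loss. Its ``Jacobian'' is any Borel choice of a
subgradient in each row.
\end{itemize}
Variables needed later are passed along unchanged. Backpropagation multiplies the
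Jacobians, and we denote the $x$-part of the result by $g(x;\xi)$. This vector
need not be a Clarke subgradient of $f(\cdot;\xi)$~\cite{bolte}.

\begin{proposition}\label{prop:net}
Let $\X$ be bounded, open and convex, and let $\xi$ take values in a bounded set.
Then $g(x;\xi)$ is bounded, and $F=\E f(\cdot;\xi)$ is bounded on $\X$. Moreover,
$F$ and $\D(x)=\{\E g(x;\xi)\}$ satisfy Assumption~\ref{ass:dwc}(i) with $\rho=0$
and a finite $C$.
\end{proposition}

Theorems~\ref{thm:dwc} and~\ref{thm:adam} thus apply to ordinary training with
independent samples, provided that the weights stay in $\X$. The proof computes
$C$ from the constants of the layers. The result can grow exponentially with the
depth.

\subsection{Positive-Unlabeled Learning}

For positive examples $a^+$, unlabeled examples $a^u$ and class prior $\pi\le1$,
the positive-unlabeled risk~\cite{kiryo} of a linear model with the hinge loss is
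\[
F(x)=\underbrace{\pi\,\E(1-\ip{x}{a^+})_++\E(1+\ip{x}{a^u})_+}_{\Phi(x)}
-\underbrace{\pi\,\E(1+\ip{x}{a^+})_+}_{\Psi(x)} .
\]
This is the DWC example of \cite{hu}. For features in the unit ball, we can take
$\rho=0$, $C=1$ and $G=3$. If $F$ is bounded below, heavy-ball SGD with one
sample of each kind per step needs
$\cO(\Delta\delta^{-1}\epsilon^{-3}+\epsilon^{-2})$ steps, in any dimension.

\section{Conclusion}

Momentum alone is enough to optimize differences of non-smooth weakly convex
functions at the optimal rate, with or without a max structure, and without
access to the decomposition. The results have limitations. They require
$1-\beta$ of order $\epsilon^2$, and for networks they assume bounded weights.
The bound for Adam is larger than the optimal one by a factor $1/\epsilon$.
Theorem~\ref{thm:lower} shows that linear dependence on $C$ is necessary, but it
does not match the full product $\Delta GC\delta^{-1}\epsilon^{-3}$ when
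$C\gg G$. We leave these gaps open.

\appendix
\section{Convergence Analysis}

Throughout the appendix, $a=1-\beta=1/K$.

\subsection{Proof of Lemma~\ref{lem:chain}}

Apply \eqref{eq:wc} to $\Phi$ at $x_{t+1}$ and to $\Psi$ at $x_t$:
\[
\Phi(x_{t+1})-\Phi(x_t)\le\ip{p_{t+1}}{w_t}+\tfrac\rho2\|w_t\|^2,\qquad
\Psi(x_t)-\Psi(x_{t+1})\le-\ip{q_t}{w_t}+\tfrac\rho2\|w_t\|^2 .
\]
Adding the two inequalities gives
\[
F(x_{t+1})-F(x_t)\le\ip{p_{t+1}-q_{t+1}}{w_t}+\ip{q_{t+1}-q_t}{w_t}+\rho\|w_t\|^2 .
\]
Sum this over $t=1,\dots,T-1$. Since $w_t=\sum_{k=1}^t(w_k-w_{k-1})$, exchanging
the order of summation shows that
\[
\sum_{t=1}^{T-1}\ip{q_{t+1}-q_t}{w_t}=\sum_{k=1}^{T-1}\ip{q_T-q_k}{w_k-w_{k-1}} .
\]
The claim follows because $w_0=0$. \qed

\subsection{Proof of Lemma~\ref{lem:energy}}

Each $m_t$ is a convex combination of $0,g_1,\dots,g_t$. Hence
$\E\|m_t\|^2\le G^2$ and $\E\|g_t-m_{t-1}\|^2\le4G^2$. From
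$m_t-m_{t-1}=a(g_t-m_{t-1})$ we obtain $\E\|m_t-m_{t-1}\|\le2aG$, and also
\[
\|m_t\|^2-\|m_{t-1}\|^2
=2a\ip{g_t}{m_{t-1}}-2a\|m_{t-1}\|^2+a^2\|g_t-m_{t-1}\|^2 .
\]
The left side sums over $t=1,\dots,T$ to $\|m_T\|^2\ge0$. Therefore
\begin{equation}\label{eq:regret}
\sum_{t=1}^T\E\ip{g_t}{m_{t-1}}\ge S-2aTG^2 .
\end{equation}

Write $\bar g_t=p_t-q_t$ with $p_t\in\partial\Phi(x_t)$ and
$q_t\in\partial\Psi(x_t)$, so that $\|q_t\|\le C$. We have $w_t=-\alpha m_t$, and
\[
-\ip{\bar g_t}{m_{t-1}}\le-\ip{\E_tg_t}{m_{t-1}}+\tfrac14\|m_{t-1}\|^2+\zeta_t^2 .
\]
Lemma~\ref{lem:chain}, divided by $\alpha$, now gives on every sample path
\[
-\frac\Delta\alpha\le\sum_{t=1}^T\Big(-\ip{\E_tg_t}{m_{t-1}}+\zeta_t^2\Big)
+2C\sum_{t=1}^{T-1}\|m_t-m_{t-1}\|
+\Big(\frac14+\rho\alpha\Big)\sum_{t=1}^{T-1}\|m_t\|^2 .
\]
The vector $m_{t-1}$ is determined before $g_t$ is drawn. Taking expectations and
using \eqref{eq:regret} and $\rho\alpha\le1/4$, we get
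\[
-\Delta/\alpha\le-S+2aTG^2+B+4aTCG+S/2 .
\]
Rearranging proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:window}}

Since $g_t=m_{t-1}+K(m_t-m_{t-1})$, we have
\begin{equation}\label{eq:window}
\frac1K\sum_{t=\tau+1}^{\tau+K}g_t=m_{\tau+K}-m_\tau+\frac1K\sum_{t=\tau}^{\tau+K-1}m_t .
\end{equation}
The norm of the right side is at most $Q_\tau$. The points
$x_{\tau+1},\dots,x_{\tau+K}$ lie within distance
\[
R=\alpha\sum_{t=\tau+1}^{\tau+K-1}\|m_t\|
\]
of $x_{\tau+1}$. So the average of $\bar g_{\tau+1},\dots,\bar g_{\tau+K}$
belongs to $\D_R(x_{\tau+1})$, and its norm is at most
\[
W=Q_\tau+\Big\|\frac1K\sum_{t=\tau+1}^{\tau+K}(g_t-\E_tg_t)\Big\|
+\frac1K\sum_{t=\tau+1}^{\tau+K}\zeta_t .
\]

The index $\tau$ is independent of the run and uniform on $T-K\ge T/2$ values.
Thus $\E\|m_{\tau+j}\|^2\le2S/T$ for $0\le j\le K$, and
$\E\zeta_{\tau+j}^2\le2B/T$ for $1\le j\le K$. It follows that
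$\E R\le\alpha K\sqrt{2S/T}$ and $\E Q_\tau\le3\sqrt{2S/T}$, and that the last
term of $W$ has mean at most $\sqrt{2B/T}$. The middle term is the norm of an
average of $K$ martingale differences with second moments at most $G^2$. Its mean
is at most $G/\sqrt K$. \qed

\subsection{Proofs of Theorem~\ref{thm:dwc} and Corollary~\ref{cor:det}}

Here $B=0$. By Lemma~\ref{lem:energy} and the choice of parameters,
\[
\frac{2S}{T}\le\frac{4\Delta}{\alpha T}+\frac{8G(G+2C)}{K}\le\frac{\epsilon^2}{16}.
\]
Lemma~\ref{lem:window} gives $\E R\le\alpha K\epsilon/4\le\delta$ and
$\E W\le3\epsilon/4+\epsilon/16\le\epsilon$. The bound on $T$ follows from
$1/\alpha\le K\epsilon/\delta+4\rho$. This proves the theorem.

For the corollary, take $\D=\partial F\subseteq\partial\Phi-\partial\Psi$. The
smallest $Q_\tau$ is at most the mean, which is at most $3\epsilon/4$. By
\eqref{eq:window}, the average of $g_{\tau+1},\dots,g_{\tau+K}$ has norm at most
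$\epsilon$. These are Clarke subgradients at points within
$R\le\alpha KQ_\tau\le\delta$ of $x_{\tau+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:dmax}}

As maxima, $\Phi$ and $\Psi$ are $\rho$-weakly convex and $M$-Lipschitz. So
Assumption~\ref{ass:dwc}(i)--(ii) holds with $\X=\R^d$, $C=M$ and $G=2M$. It
remains to control the bias.

\medskip\noindent\emph{Step 1: the maximizers are Lipschitz.}
Let $y=y^*(x)$ and $y'=y^*(x')$. Optimality and strong concavity give
\[
\mu\|y'-y\|^2\le\ip{\nabla_y\phi(x,y)-\nabla_y\phi(x,y')}{y'-y}
\le\ip{\nabla_y\phi(x',y')-\nabla_y\phi(x,y')}{y'-y}.
\]
The right side is at most $L\|x'-x\|\|y'-y\|$. Hence $y^*$ is
$\kappa$-Lipschitz, and so is $z^*$.

\medskip\noindent\emph{Step 2: the bias.}
By the mean value theorem in the second variable,
$\phi(\cdot,y')-\phi(\cdot,y)$ is $L\|y'-y\|$-Lipschitz for all $y,y'\in\Y$. On
the ball of radius $r$ around $x$, the function $\Phi-\phi(\cdot,y)$ is the
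maximum of these differences over $y'\in\Y$ with $\|y'-y^*(x)\|\le\kappa r$. It
is therefore Lipschitz there with constant $L(\|y-y^*(x)\|+\kappa r)$. Letting
$r\to0$, its Clarke subgradients at $x$ have norm at most $L\|y-y^*(x)\|$. The
same argument applies to $\Psi-\psi(\cdot,z)$. By the sum rule, in both cases of
the theorem $g_t$ has bias
\[
\zeta_t=L\|y_t-y^*(x_t)\|+L\|z_t-z^*(x_t)\| .
\]

\medskip\noindent\emph{Step 3: tracking.}
This step is standard~\cite{lin,hu}. Let $r_t=\E\|y_t-y^*(x_t)\|^2$. Strong
concavity gives
$\ip{\nabla_y\phi(x_t,y_t)}{y_t-y^*(x_t)}\le-\mu\|y_t-y^*(x_t)\|^2$, so
\[
\E\|y_{t+1}-y^*(x_t)\|^2\le(1-2\eta\mu)r_t+\eta^2M^2 .
\]
By Step 1, $\|y^*(x_{t+1})-y^*(x_t)\|\le\kappa\alpha\|m_t\|$. Young's inequality
with parameter $\eta\mu\le1/2$ yields
\[
r_{t+1}\le(1-\eta\mu)r_t+2\eta^2M^2+\frac{2\kappa^2\alpha^2}{\eta\mu}\E\|m_t\|^2 .
\]
Summing over $t<T$ gives
$\eta\mu\sum_{t=1}^Tr_t\le D^2+2T\eta^2M^2+2\kappa^2\alpha^2S/(\eta\mu)$. The
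same bound holds for $z_t$. Consequently
\[
\frac BT\le\frac{4\kappa LD^2}{\eta T}+8\eta\kappa LM^2
+\frac{8\kappa^4\alpha^2}{\eta^2}\cdot\frac ST
\le12c\epsilon^2+\frac{S}{4T}.
\]

\medskip\noindent\emph{Step 4: conclusion.}
Since $G(G+2C)=8M^2$, Lemma~\ref{lem:energy} gives
$S/T\le2c\epsilon^2+32c\epsilon^2+2B/T$. Combining this with Step 3, we find
$S/T\le116c\epsilon^2$ and $B/T\le41c\epsilon^2$. By Lemma~\ref{lem:window},
\[
\E R\le\alpha K\epsilon\sqrt{232c}\le\delta,\qquad
\E W\le(3\sqrt{232}+2+\sqrt{82})\sqrt c\,\epsilon\le\epsilon .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:adam}}

Put $b=1-\beta_2=a/\omega$ and
\[
a_t=\frac a{1-\beta^t},\qquad b_t=\frac b{1-\beta_2^t},\qquad
\sigma_t=\sqrt{\hat v_t}+\nu,\qquad u_t=\frac{\hat m_t}{\sigma_t},
\]
with $\hat m_0=\hat v_0=u_0=0$ and $\sigma_0=\nu$. Since
$1/a_t=\sum_{k<t}\beta^k$ and $1/b_t=\sum_{k<t}\beta_2^k$, we have
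\begin{equation}\label{eq:weights}
b_t\le a_t\le1,\qquad a_t\le a+\frac1t,\qquad
\frac1{b_t}\le\min\Big\{t,\frac1b\Big\},\qquad \frac{a_t}{b_t}\le\omega .
\end{equation}
Steps 1--3 concern a single coordinate $i$, whose index we omit. They hold on
every sample path.

\medskip\noindent\emph{Step 1: a recursion for the update.}
The corrected averages satisfy $\hat m_t=(1-a_t)\hat m_{t-1}+a_tg_t$ and
$\hat v_t=(1-b_t)\hat v_{t-1}+b_tg_t^2$. Hence
$\sigma_t\ge\sqrt{1-b_t}\,\sigma_{t-1}\ge(1-a_t)\sigma_{t-1}$, and
\begin{equation}\label{eq:urec}
u_t=\theta_tu_{t-1}+A_t,\qquad
\theta_t=\frac{(1-a_t)\sigma_{t-1}}{\sigma_t}\in[0,1],\qquad
A_t=\frac{a_tg_t}{\sigma_t}.
\end{equation}
By Jensen's inequality and $\beta\le\beta_2$,
$\hat m_t^2\le a_t\sum_{k\le t}\beta^{t-k}g_k^2\le(a_t/b_t)\hat v_t$. So
$|u_t|\le\sqrt\omega$.

\medskip\noindent\emph{Step 2: the total turning.}
From \eqref{eq:urec},
\[
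|u_t-u_{t-1}|\le(1-\theta_t)|u_{t-1}|+|A_t|
\quad\text{and}\quad
(1-\theta_t)|u_{t-1}|\le|u_{t-1}|-|u_t|+|A_t| .
\]
The second inequality telescopes, so
$\sum_{t\le T}|u_t-u_{t-1}|\le2\sum_{t\le T}|A_t|$. We bound the last sum by
Cauchy--Schwarz. By \eqref{eq:weights} and $\Lambda\le bT\le a^2T/b$,
\[
\sum_{t=1}^T\frac{a_t^2}{b_t}\le\sum_{t=1}^T\Big(\frac{2a^2}{b}+\frac2t\Big)
\le\frac{4a^2T}{b}.
\]
For the other factor we use a logarithmic potential, as in \cite{defossez}. Let
$V_t=v_t+b\nu^2$, so that $V_t\ge\beta_2V_{t-1}+bg_t^2$. Since
$(1-\beta_2^t)\sigma_t^2\ge V_t$,
\[
\frac{b_tg_t^2}{\sigma_t^2}\le\frac{bg_t^2}{V_t}
\le1-\frac{\beta_2V_{t-1}}{V_t}\le\log\frac{V_t}{\beta_2V_{t-1}} .
\]
These terms sum to at most
$T\log(1/\beta_2)+\log(1+G_i^2/(b\nu^2))\le2bT+\Lambda\le3bT$, where we used
$b\le1/2$. Thus $\sum_{t\le T}|A_t|\le\sqrt{12}\,aT$, and
\begin{equation}\label{eq:turn}
\sum_{t=1}^T|u_t-u_{t-1}|\le8aT .
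\end{equation}

\medskip\noindent\emph{Step 3: descent.}
Multiply \eqref{eq:urec} by $\sigma_tu_t$, and use
$2u_tu_{t-1}\le u_t^2+u_{t-1}^2$ and $\theta_t\le1$:
\[
a_tg_tu_t=\sigma_tu_t^2-\theta_t\sigma_tu_{t-1}u_t
\ge\tfrac12\sigma_tu_t^2-\tfrac12(1-a_t)\sigma_{t-1}u_{t-1}^2 .
\]
For $t\ge2$ we have $(1-a_t)/a_t=\beta/a_{t-1}$. Dividing by $a_t$ and summing
gives
\[
\sum_{t=1}^Tg_tu_t\ge\frac12\sum_{t=1}^T\frac{1-\beta}{a_t}\sigma_tu_t^2
=\frac12\sum_{t=1}^T\frac{m_t^2}{(1-\beta^t)\sigma_t}
\ge\frac1{2(G_i+\nu)}\sum_{t=1}^Tm_t^2 .
\]
By \eqref{eq:turn}, replacing $u_t$ by $u_{t-1}$ on the left changes the sum by
at most $8aTG_i$.

\medskip\noindent\emph{Step 4: conclusion.}
We return to vectors. By Cauchy--Schwarz,
$\sum_im_{t,i}^2/(G_i+\nu)\ge\|m_t\|_1^2/\bar G$. With
$S_1=\sum_{t\le T}\E\|m_t\|_1^2$, Step 3 therefore gives
\[
\sum_{t=1}^T\E\ip{g_t}{u_{t-1}}\ge\frac{S_1}{2\bar G}-8aT\bar G .
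\]
Apply Lemma~\ref{lem:chain} with $w_t=-\alpha u_t$ and $p_t-q_t=\E_tg_t$. By
\eqref{eq:turn}, its middle sum is at most $16\alpha aT\bar C$. By Step 1, its
last term is at most $\rho\alpha^2d\omega T$. As $u_{t-1}$ is determined before
$g_t$ is drawn, taking expectations yields
\[
\frac{2S_1}{T}\le\frac{4\bar G\Delta}{\alpha T}
+\frac{32\bar G(\bar G+2\bar C)}{K}+4\rho\alpha d\omega\bar G
\le\frac{\epsilon^2}{16}.
\]
The identity \eqref{eq:window} still holds, and $T\ge2K$. Arguing as in
Lemma~\ref{lem:window} with the $\ell_1$ norm, the average of $\E_tg_t$ over
$\tau<t\le\tau+K$ has expected norm at most
$3\sqrt{2S_1/T}+\sum_iG_i/\sqrt K\le\epsilon$. The corresponding iterates lie
within $\ell_\infty$ distance $\alpha K\sqrt\omega\le\delta$ of $x_{\tau+1}$.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a unit vector $e$, and answer every query with the value $0$ and the gradient
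$2\epsilon e$. This determines the queries $x_1=0,\dots,x_N$. Let $e'$ be a unit
vector orthogonal to $e$ and to all queries. Let $c_1,\dots,c_k$, with $k\le N$,
be the distinct values of $\ip{e}{x_i}$. Choose $\theta\in(0,\delta]$ such that
$4\theta$ is smaller than all gaps between these values.

Let $\chi$ be the odd function with $\chi(s)=s$ on $[0,\theta]$,
$\chi(s)=2\theta-s$ on $[\theta,2\theta]$, and $\chi(s)=0$ for $s\ge2\theta$.
Its concave kinks are at $-2\theta$ and $\theta$, where the slope drops by $1$
and by $2$. So $\chi+\chi_0$ is convex, where
$\chi_0(s)=\frac12|s+2\theta|+|s-\theta|$. Define
\[
F_0(x)=2\epsilon\Big(\ip{e'}{x}+\sum_{j}\chi(\ip{e-e'}{x}-c_j)\Big),\qquad
\Psi(x)=2\epsilon\sum_j\chi_0(\ip{e-e'}{x}-c_j),
\]
and set $F=\max\{F_0,-\Delta\}$. Then $F+\Psi=\max\{F_0+\Psi,\Psi-\Delta\}$ is
convex. The function $\Psi$ is convex with Lipschitz constant at most
$3\sqrt2\,\epsilon N\le C$.

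The terms $\chi(\cdot-c_j)$ have disjoint supports. Hence every Clarke
subgradient of $F_0$ has the form $2\epsilon(e'+s(e-e'))$ with $|s|\le1$, and has
norm at most $2\sqrt5\,\epsilon\le G$. At each query, $F$ has value $0$ and
gradient $2\epsilon e$, in agreement with the answers. Also
$F(0)-\inf F\le\Delta$.

Within distance $\delta$ of a query, $F_0\ge-2\epsilon(\delta+\theta)>-\Delta$,
so $F$ and $F_0$ agree locally. Every subgradient there has inner product
$\sqrt2\,\epsilon$ with the unit vector $(e+e')/\sqrt2$. The same is true of
their convex combinations, which therefore have norm greater than $\epsilon$.
\qed

\subsection{Proof of Proposition~\ref{prop:crit}}

Fix an outcome. The convex hull of the values of $\partial\Phi-\partial\Psi$ on a
closed ball is compact. So there are points $x_j$ within $R$ of $x$, subgradients
$p_j\in\partial\Phi(x_j)$ and $q_j\in\partial\Psi(x_j)$, and convex weights whose
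averages $\bar p,\bar q$ satisfy $\|\bar p-\bar q\|\le W$. Put
$\gamma=2MR+\rho R^2$. Averaging \eqref{eq:wc} over $j$ and using the Lipschitz
property, we get for all $u$
\[
\Phi(u)\ge\Phi(x)+\ip{\bar p}{u-x}-\rho\|u-x\|^2-\gamma .
\]
Let $x'$ minimize the strongly convex function
$\Phi(u)-\ip{\bar p}{u-x}+(1+\rho)\|u-x\|^2$. Comparing with $u=x$ shows that
$\|x'-x\|^2\le\gamma$. Optimality gives
$\bar p-2(1+\rho)(x'-x)\in\partial\Phi(x')$. Define $x''$ in the same way from
$\Psi$ and $\bar q$. The two subgradients differ by at most
$W+4(1+\rho)\sqrt\gamma$. Finally,
$\E\sqrt\gamma\le\sqrt{2M\delta}+\sqrt\rho\,\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:net}}

Compositions of DC maps are DC~\cite{hartman}. We follow the proof by control
functions in \cite{vz}, while keeping track of the Jacobian that backpropagation
selects. For a map $A$ with a chosen Jacobian $J$, and a function $H$ with a
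chosen gradient $h$, write
\[
R_A(u',u)=A(u')-A(u)-J(u)(u'-u),\qquad
R_H(u',u)=H(u')-H(u)-\ip{h(u)}{u'-u}.
\]
Call $A$ \emph{$(\ell,c)$-controlled} on a set $U$ if $\|J\|\le\ell$ on $U$ in
operator norm, and there are Borel $H,h$ with $\|h\|\le c$ on $U$ and
$\|R_A\|\le R_H$ on $U\times U$.

\medskip\noindent\emph{Single layers.}
Each layer is controlled on every bounded set. If a smooth layer has a
$\lambda$-Lipschitz Jacobian on a ball containing $U$, take
$H=\frac\lambda2\|\cdot\|^2$ and $h=\nabla H$. For a convex layer, every
coordinate of $R_A$ is nonnegative. So we may take for $H$ the sum of the
coordinates of $A$, and for $h$ the sum of the rows of $J$. These rows are
bounded on bounded sets.

\medskip\noindent\emph{Composition.}
Let $A_1$ be $(\ell_1,c_1)$-controlled on $U$, and let $A_2$ be
$(\ell_2,c_2)$-controlled on $A_1(U)$. Give $A=A_2\circ A_1$ the Jacobian
$J_2(A_1)J_1$, and set
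\[
H=H_2\circ A_1+(\ell_2+c_2)H_1,\qquad h=J_1^\top h_2(A_1)+(\ell_2+c_2)h_1 .
\]
With $v=A_1(u)$ and $v'=A_1(u')$, we have
\begin{align*}
\|R_A(u',u)\|&=\|R_{A_2}(v',v)+J_2(v)R_{A_1}(u',u)\|
\le R_{H_2}(v',v)+\ell_2R_{H_1}(u',u),\\
R_H(u',u)&=R_{H_2}(v',v)+\ip{h_2(v)}{R_{A_1}(u',u)}+(\ell_2+c_2)R_{H_1}(u',u).
\end{align*}
The inner product is at least $-c_2R_{H_1}(u',u)$, so $\|R_A\|\le R_H$. Thus $A$
is $(\ell_1\ell_2,\ c_2\ell_1+(\ell_2+c_2)c_1)$-controlled.

\medskip\noindent\emph{Conclusion.}
Layers map bounded sets to bounded sets. By induction, $f$ is bounded and
$(G,C)$-controlled on the product of $\X$ with the range of $\xi$, for some
finite $G$ and $C$. Let $H$ and $h$ be its control. Define
\[
\Psi=\E H(\cdot,\xi),\qquad\Phi=F+\Psi,\qquad q(x)=\E h_x(x,\xi),
\]
where $h_x$ is the $x$-part of $h$. For two points with the same $\xi$, both
$R_H$ and $R_f+R_H$ are nonnegative. Taking expectations, $q(x)$ is a global
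subgradient of $\Psi$ at $x$, and $\E g(x;\xi)+q(x)$ is a global subgradient of
$\Phi$ at $x$. This holds for every $x\in\X$, so both functions are convex.
Moreover, $\Psi$ is $C$-Lipschitz because $\|q\|\le C$, and
$\E g(x;\xi)\in\partial\Phi(x)-\partial\Psi(x)$. \qed

\end{document}
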